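\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\RR}{\mathbb{R}} \newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}} \newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}} \newcommand{\Ff}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}} \newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Real}{Re} \DeclareMathOperator{\Tr}{\mathbf{Tr}}
\DeclareMathOperator{\vol}{vol} \DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{prenote}[thm]{Note}
\newenvironment{note}{\begin{prenote}\rm}{\end{prenote}}
\newenvironment{proof}{\textbf{Proof}\ }{$\quad\clubsuit$}

\begin{document}

\begin{center}
{\bf CONNES'S LOCAL TRACE FORMULA FOR MATRIX ALGEBRAS}

Claude. Autonomous unpublished manuscript
\end{center}

We extend the local trace formula of Connes and Burnol to every algebra $M_n(D)$, where $D$ is a division algebra over any local field. With cut-offs by the module, localized to a cone, the formula keeps its shape. With cut-offs by balls the trace grows like a power of $\Lambda$ as soon as $n\geq2$, and we obtain its complete asymptotic expansion. The Weil term, built from the logarithmic derivatives of the Godement--Jacquet Gamma functions, is the second coefficient in the part of order zero. The only exceptions to this last statement are the real matrix algebras of odd size $n\geq3$.

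\tableofcontents

\section{Introduction}

The local trace formula, due to Connes \cite{Co1} when $A$ is a commutative local field and to Burnol \cite{Bu2} when $A=\HH$, reads
\begin{equation}\label{old}
\Tr(\widetilde{P_\Lambda}P_\Lambda U_f)=2\log(\Lambda)f(1)-H(f)(1)+o(1).
\end{equation}
The operators act on $L^2(A)$. The projection $P_\Lambda$ restricts to $|x|\leq\Lambda$, its Fourier conjugate is $\widetilde{P_\Lambda}$, and $U_f$ is convolution with a test function on $A^\times$. Burnol's conductor operator $H=\log|x|+\log|y|$ produces the local term of Weil's explicit formulae \cite{Bu1}.

We determine what becomes of (\ref{old}) for an arbitrary simple algebra $A=M_n(D)$ over a local field, which is the whole range of the local theory of Godement and Jacquet \cite{GJ}. For $n\geq2$ the operator in (\ref{old}) is not compact. We treat two ways of recovering a trace. Each contains the case $n=1$.

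The first is to keep the cut-offs and to localize to a cone with compact base. Then (\ref{old}) holds for every $A$, with a rapidly decreasing error (Theorem \ref{TA}).

The second, which takes most of the work, is to use the projections $R_\Lambda$ given by the balls of the operator norm, with no localization. The trace then has a complete expansion in powers of $\Lambda$ and $\log\Lambda$ (Theorem \ref{TB}). Its order of growth is $\Lambda^{1/2}$ for even $n$ and $\Lambda^{(1-n^{-2})/2}\log\Lambda$ for odd $n$, so the literal analog of (\ref{old}) is false for $n\geq2$. But the part of order $\Lambda^0$ is
$$c\,(2\log\Lambda)^{\nu-1}\Big(\big(\tfrac2\nu\log\Lambda+b\big)f(1)-H(f)(1)\Big)+\hbox{terms of degree $\leq\nu-2$ in }\log\Lambda,$$
with $c\neq0$. Here $\nu=1$ for non-archimedean $D$, $\nu=n$ for $\CC$ and $\HH$, and $\nu=\lceil n/2\rceil$ for $\RR$. The algebras $M_n(\RR)$ with $n\geq3$ odd are exceptions: we prove that for them a further distribution enters.

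The formula of Connes has mostly been developed in the semi-local direction, where one divides by a group of $S$-units. See \cite{Co1}, the generalization by X.-J.~Li \cite{Li}, and the quantized-calculus versions in \cite{CM} and \cite{ACL}. A global program for $GL(n)$ is described in \cite{Co2}. The present paper is purely local. We know of no earlier evaluation of the local trace for $n\geq2$.

We begin with the spectral meaning of $H$ and the reduction of the trace to an integral. Both steps follow Burnol \cite{Bu2}. What is new for $n\geq2$ is that this integral involves the volume of the intersection of two large balls in $GL_n(D)$. We compute the volume by counting lattices in the non-archimedean case. In the archimedean case we use the spherical transform, as is done for products of random matrices (see \cite{KK}), followed by a calculus of residues.

\section{The operator $H$ and the Godement--Jacquet Gamma functions}

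In this section and the next, $A$ is a finite product of algebras $M_n(D)$. Each $D$ is a finite-dimensional central division algebra over a local field, of any characteristic, and the factors may differ. Let $G=A^\times$. Let $\lambda(x)$ be the product, over the factors, of a non-trivial additive character evaluated at the reduced trace. We put $\Ff(\varphi)(y)=\int\varphi(x)\lambda(-xy)\,dx$, with $dx$ self-dual.

The module $|g|$ is defined by $d(gx)=|g|\,dx$ and is extended by $0$ outside $G$. We fix a Haar measure $d^*g=\kappa\,dg/|g|$, and $\vol$ refers to it. The spaces $L^2(A,dx)$ and $L^2(G,d^*g)$ are identified by $\varphi\mapsto\kappa^{-1/2}|g|^{1/2}\varphi$. On the second one we put $I(f)(g)=f(g^{-1})$. A \emph{test function} is smooth with compact support in $G$. In the non-archimedean variables ``smooth'' means locally constant, and ``Schwartz'' means Schwartz--Bruhat.

\begin{lem}\label{thin}
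There is $\alpha>0$ such that for each Schwartz function $\theta$ on $A$
$$\sup_{y_0\in A}\int|y|^{-\alpha}\,|\theta(y-y_0)|\,dy<\infty.$$
\end{lem}

\begin{proof}
Call a box the set where each matrix entry runs over a ball of radius $1$. Since $|\theta|$ is dominated by a summable combination of characteristic functions of boxes, it suffices to bound $\int|y|^{-\alpha}dy$ uniformly over boxes, for $A=M_n(D)$. Gaussian elimination gives almost everywhere $|y|=\prod_j|y_{jj}-r_j|_D^{\,n}$, where $r_j$ depends on none of $y_{jj},\dots,y_{nn}$. If $n\alpha<1$, the integrals of $|u|_D^{-n\alpha}$ over the balls of radius $1$ in $D$ are uniformly bounded. We integrate in $y_{nn},\dots,y_{11}$, in this order.
\end{proof}

\begin{definition}
Let $X$ be multiplication by $\log|x|$ and let $\widetilde X=\Ff X\Ff^{-1}=\Ff^{-1}X\Ff$. The \emph{conductor operator} is $H=X+\widetilde X$.
\end{definition}

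By the lemma, the product of $\log|y|$ with a Schwartz function is in $L^1\cap L^2$. So for a test function $f$, the function $H(f)$ is square-integrable and continuous on $G$.

Suppose that $A$ is simple, of dimension $e^2$ over its center. We recall the local functional equation (\cite{GJ}, \cite{Ja}). To a tempered irreducible representation $\pi$ of $G$ is attached a meromorphic function $\gamma(s,\pi)$, of modulus $1$ on $\Real(s)=\frac12$. For Schwartz functions $\varphi$, viewed in $L^2(G,d^*g)$,
\begin{equation}\label{GJ}
\pi(I\Ff\varphi)=\pm\gamma(\tfrac12,\pi)\,\pi(\varphi),
\end{equation}
with a sign depending only on $A$. One has $\gamma(s,\pi\otimes|\cdot|^{iu})=\gamma(s+ieu,\pi)$, and $\gamma(s,\pi)\gamma(1-s,\pi^\vee)$ is constant. We write $d\pi$ for the Plancherel measure.

\begin{thm}\label{spec}
For $A$ simple and $f$ a test function,
$$H(f)(1)=-e\int\frac{\gamma'}{\gamma}(\tfrac12,\pi)\,\Tr\pi(f)\,d\pi.$$
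For every $A$ one has $H(I(f))(1)=H(f)(1)$.
\end{thm}

\begin{proof}
By continuity (\ref{GJ}) holds for each $\varphi\in L^2$ and almost all $\pi$. As $IXI=-X$, we have $e^{iu\widetilde X}=(I\Ff)^{-1}e^{-iuX}I\Ff$. Multiplication by $|g|^{iu}$ twists $\pi$, so
$$\pi(e^{iu\widetilde X}e^{iuX}f)=\frac{\gamma(\frac12-ieu,\pi)}{\gamma(\frac12,\pi)}\,\pi(f).$$
The derivative at $u=0$ exists in $L^2$. It gives $\pi(H(f))=-e\frac{\gamma'}{\gamma}(\frac12,\pi)\pi(f)$ almost everywhere. Hence $H(f_1*f_2)=f_1*H(f_2)$, and the Plancherel formula proves the first claim for $f=f_1*f_2$. Every test function is a finite sum of such products (\cite{DM} in the archimedean case).

Both $\frac{\gamma'}{\gamma}(\frac12,\pi)$ and $d\pi$ are invariant under $\pi\mapsto\pi^\vee$. This gives the second claim for $A$ simple. In general $H(f)(1)$ is the sum of the same expressions for the restrictions of $f$ to the factors of $G$.
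\end{proof}

\section{Traces, volumes, and the cut-off by the module}

For a test function $f$ we put $U_f(\varphi)(x)=\int f(g)|g|^{-1/2}\varphi(g^{-1}x)\,d^*g$ on $L^2(A,dx)$. Let $f^\circ(x)=|x|^{-1/2}f(x^{-1})$, extended by zero, and
$$\Phi(Y)=\lambda(Y)\,\Ff(f^\circ)(Y).$$
This Schwartz function is the Fourier transform of $z\mapsto f^\circ(1+z)$. Fourier inversion and Theorem \ref{spec} give
\begin{equation}\label{mom}
\int\Phi(Y)\,dY=f(1),\qquad\int\log|Y|\,\Phi(Y)\,dY=H(I(f))(1)=H(f)(1).
\end{equation}
For a measurable $S\subset A$, let $P_S$ be multiplication by its characteristic function and $\widetilde{P_S}=\Ff P_S\Ff^{-1}$. We put
$$\rho_{S,S'}(Y)=\vol\{g\in G\cap S:\ g^{-1}Y\in S'\}.$$

\begin{lem}\label{red}
If $S$ and $S'$ are bounded, then $\rho_{S,S'}$ is integrable, $\widetilde{P_{S'}}P_SU_f$ is trace-class, and its trace is $\int\Phi(Y)\rho_{S,S'}(Y)\,dY$.
\end{lem}

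\begin{proof}
An operator with a smooth compactly supported kernel is trace-class. Hence so is $P_{S'}\Ff^{-1}P_S$, and our trace equals that of $(P_{S'}\Ff^{-1}P_S)(P_SU_f\Ff P_{S'})$. The kernels of $\Ff^{-1}$ and $U_f\Ff$ are $\lambda(xy)$ and $\kappa\Ff(f^\circ)(xy)$. Both factors are Hilbert--Schmidt, so the trace is $\kappa\iint_{S\times S'}\Phi(xy)\,dx\,dy$. Now put $Y=xy$. The same substitution gives $\int\rho_{S,S'}\,dY=\kappa\iint_{S\times S'}dx\,dy$.
\end{proof}

Assume that the group $|G|$ is closed in $(0,\infty)$, as it is when $A$ is simple. It is then $q_0^\ZZ$ with $q_0>1$, or all of $(0,\infty)$, in which case we put $q_0=1$. For $\Lambda\in|G|$ we write $P_\Lambda=P_{\{|x|\leq\Lambda\}}$ and, as in \cite{Co1}, $2\log'\Lambda=2\log\Lambda+\log q_0$.

\begin{note}
For $A=M_n(D)$ with $n\geq2$, the operator $\widetilde{P_\Lambda}P_\Lambda U_f$ commutes with the right translations by the non-compact group $G^1=\{|g|=1\}$. These tend weakly to $0$ at infinity. So the operator is compact only if it vanishes. We therefore localize, as for Atiyah's $L^2$-trace \cite{At}.
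\end{note}

\begin{definition}
A \emph{cone} is a measurable set $E\subset G$ with two properties. It is invariant under a central element $z$ with $|z|>1$, and is relatively compact modulo $z^\ZZ$. The image of $d^*g|_E$ under the module is $c_E>0$ times the standard measure of $|G|$, which is $du/u$, or the mass $\log q_0$ at each point.
\end{definition}

Cones always exist. Take a compact neighborhood $E_1$ of $1$ in $G^1$. If $A$ has an archimedean factor, multiply $E_1$ by the positive scalars of that factor. Otherwise choose a central $z$ with $|z|=q_0^l>1$ and take $\bigcup_{0\leq i<l}z^\ZZ g_iE_1$, where $|g_i|=q_0^i$. For a division algebra, $G$ itself is a cone.

\begin{thm}\label{TA}
For each cone $E$ the operator $\widetilde{P_\Lambda}P_\Lambda P_EU_f$ is trace-class, and for all $M$
\begin{align*}
c_E^{-1}\Tr(\widetilde{P_\Lambda}P_\Lambda P_EU_f)&=\int\big(2\log'\Lambda-\log|Y|\big)_+\Phi(Y)\,dY\\
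&=2\log'(\Lambda)f(1)-H(f)(1)+O(\Lambda^{-M}).
\end{align*}
If $A$ has no archimedean factor, the error vanishes for large $\Lambda$.
\end{thm}

\begin{proof}
The set $C=\{g\in E:\Lambda/|z|<|g|\leq\Lambda\}$ is relatively compact in $G$, and $P_\Lambda P_E=\sum_{j\geq0}P_{z^{-j}C}$. On $L^2(G)$ the kernel of $U_f$ is $f(gh^{-1})$, so $P_CU_f$ is trace-class. Dilation by $z^j$ conjugates $\widetilde{P_\Lambda}P_{z^{-j}C}U_f$ to $\widetilde{P_\varepsilon}P_CU_f$, with $\varepsilon=\Lambda|z|^{-j}$.

Choose a Schwartz function $\theta$ with $\Ff\theta=1$ on $C$. If $\varphi$ is supported in $C$, then $\psi=\Ff^{-1}\varphi$ satisfies $\psi=\theta*\psi$ (additive convolution). So $|\psi|^2\leq\|\theta\|_1\,(|\theta|*|\psi|^2)$, and Lemma \ref{thin} gives
$$\int_{|y|\leq\varepsilon}|\psi|^2dy\leq\varepsilon^\alpha\int|y|^{-\alpha}|\psi|^2dy=O(\varepsilon^\alpha)\|\varphi\|^2.$$
Thus $\|\widetilde{P_\varepsilon}P_C\|=O(\varepsilon^{\alpha/2})$, and $\sum_j\widetilde{P_\Lambda}P_{z^{-j}C}U_f$ converges in trace norm.

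We exhaust $\{|y|\leq\Lambda\}$ by bounded sets, apply Lemma \ref{red} to each term, and sum over $j$. Dominated convergence applies, since the volumes increase to the locally integrable function
$$\vol\{g\in E:\ |Y|/\Lambda\leq|g|\leq\Lambda\}=c_E\big(2\log'\Lambda-\log|Y|\big)_+.$$
This proves the first equality. Dropping the positive part changes the integrand only where $|Y|>\Lambda^2$. The rest follows from (\ref{mom}) and the rapid decrease, or the compact support, of $\Phi$.
\end{proof}

From now on $A=M_n(D)$. If $D$ is $\RR$, $\CC$ or $\HH$, let $\beta=\dim_\RR D$ and let $\|x\|$ be the Euclidean operator norm. Otherwise let $\beta=1$ and $\|x\|=\max|x_{ij}|_D$.

\begin{definition}
For a non-zero value $r$ of the norm, put $\Lambda=r^{\beta n^2}$ and $S=\{\|x\|\leq r\}$. We write $R_\Lambda=P_S$ and $\rho_\Lambda=\rho_{S,S}$.
\end{definition}

The number $\Lambda$ is the largest module of an element of $S$. So $R_\Lambda=P_\Lambda$ when $n=1$.

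\section{Counting lattices}

Let $D$ be non-archimedean, with maximal order $\Oo$, maximal ideal $\pp$, and $q=\#(\Oo/\pp)$. We take $\vol(GL_n(\Oo))=1$. Lattices in $D^n$ are right $\Oo$-modules. We put $L_*=\Oo^n$ and write $\ell(L)$ for the length of $L_*/L$. For $r=q^m$, the map $g\mapsto L=gL_*\pp^m$ shows that, for invertible $Y$,
\begin{equation}\label{lat}
\rho_\Lambda(Y)=\#\{L:\ YL_*\pp^{2m}\subset L\subset L_*\}.
\end{equation}
We shall use Hey's formula \cite{Hey}, which follows from the Hermite normal form:
$$\zeta(T):=\sum_{L\subset L_*}T^{\ell(L)}=\frac1{(1-T)\,\eta(T)},\qquad\eta(T)=\prod_{j=1}^{n-1}(1-q^jT).$$

\begin{lem}\label{count}
Let $L_0\subset L_*$, and let $s_N$ be the number of lattices between $L_0\pp^N$ and $L_*$. For all $N\geq0$
$$s_N=\frac1{\eta(1)}\Big(\ell(L_0\pp^N)+1+2\sum_{j=1}^{n-1}\frac{q^j}{q^j-1}\Big)+\sum_{1\leq k\leq n/2}(a_kN+b_k)\,q^{Nk(n-k)}.$$
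The $a_k$ and $b_k$ are linear combinations of $s_0,\dots,s_n$, with coefficients depending only on $n$ and $q$.
\end{lem}

\begin{proof}
We use a recursive form of Birkhoff's count of subgroups \cite{Bi}. Call rank of $L\subset L_*$ the dimension of its image in $L_*/L_*\pp$. Let $u_a(L_0)$ be the sum of $T^{\ell(L)}$ over the lattices of rank $a$ between $L_0$ and $L_*$.

To $L$ between $L_0\pp$ and $L_*$ we attach the lattice $L'$ with $L'\pp=L\cap L_*\pp$. Then $L_0\subset L'\subset L_*$ and $L'\pp\subset L\subset L'$. Fix such an $L'$, of rank $b$. The corresponding $L$ of rank $a$ are given by the $a$-dimensional subspaces of $L'/L'\pp$ which meet trivially the kernel of $L'/L'\pp\to L_*/L_*\pp$. This kernel has dimension $n-b$, so there are $q^{a(n-b)}\binom ba_q$ of them. They satisfy $\ell(L)=\ell(L')+n-a$. Therefore
$$u_a(L_0\pp)=T^{n-a}\sum_{b\geq a}q^{a(n-b)}\binom ba_q\,u_b(L_0).$$
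The matrix of this recursion is triangular, with eigenvalues $T^kq^{k(n-k)}$ for $0\leq k\leq n$. At $T=1$ only the eigenvalues of indices $k$ and $n-k$ coincide. This gives the shape of the formula and the statement on $a_k$ and $b_k$. It remains to find the part belonging to the eigenvalue $1$.

For generic $T$ the eigenvalues are distinct, so
$$s_N(T):=\sum_au_a(L_0\pp^N)=\sum_{k=0}^nc_k(T)\,T^{kN}q^{Nk(n-k)}$$
with rational functions $c_k$. Letting $N\to\infty$ with $T$ small, we find $c_0=\zeta$.

Next, $T^{-\ell(L_0)-nN}s_N(T)$ is the sum of $T^{-\mathrm{length}(L/L_0)}$ over $L_0\subset L\subset L_*\pp^{-N}$. For large $T$ it tends to $\zeta(1/T)$, by Hey's formula for the dual lattices. So $c_n(T)=T^{\ell(L_0)}\zeta(1/T)$.

Near $T=1$ the eigenvalues $1$ and $T^n$ stay away from the others, so their joint spectral projection is holomorphic there. With $\ell=\ell(L_0)+nN$, the part we seek is thus
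$$\lim_{T\to1}\big(\zeta(T)+T^\ell\zeta(1/T)\big)=\lim_{T\to1}\frac1{1-T}\Big(\frac1{\eta(T)}-\frac{T^{\ell+1}}{\eta(1/T)}\Big)=\frac1{\eta(1)}\Big(\ell+1+2\frac{\eta'(1)}{\eta(1)}\Big),$$
as claimed.
\end{proof}

\section{Spherical functions and residues}

Let $D$ be $\RR$, $\CC$ or $\HH$, and let $K$ be the unitary group of $D^n$. We put
$$\delta_j=\frac\beta2(n-j),\qquad\delta=(\delta_1,\dots,\delta_n),\qquad\nu=\#\{j:\delta_j\in\ZZ\}.$$
So $\nu=\lceil n/2\rceil$ for $\RR$, and $\nu=n$ otherwise. For a positive Hermitian matrix $W$, let $\det W$ be the product of its eigenvalues and let $\Delta_j(W)$ be its principal minors, with $\Delta_0=1$. The spherical functions are
$$\omega_v(W)=\int_K\prod_j\Big(\frac{\Delta_j}{\Delta_{j-1}}(kWk^*)\Big)^{v_j-\delta_j}dk,\qquad v\in\CC^n.$$
Clearly $\omega_\delta=1$ and $|\omega_v|\leq\omega_{\Real v}$. If a scalar $u$ is added to all coordinates, then $\omega_{v+u}=(\det)^u\,\omega_v$.

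We recall three classical facts (\cite[Ch.~VII and XIV]{FK}, \cite[Ch.~IV]{He}). The letter $C$ stands for non-zero constants depending only on $A$ and the measures.

(a) $\omega_v$ is symmetric in $v$, and $\omega_v(W^{-1})=\omega_{\delta_1-v}(W)$. For each symmetric polynomial $\sigma$ there is a differential operator which multiplies every $\omega_v$ by $\sigma(v)$.

(b) For $\Real v_j>\delta_1$ one has the absolutely convergent Beta integral
$$\int_{\|g\|\leq1}\omega_v(gg^*)\,d^*g=C\prod_j\frac{\Gamma(v_j-\delta_1)}{\Gamma(v_j+1)}.$$

(c) The spherical Plancherel measure is carried by $\Real v_j=\delta_1/2$. Its density is $C\mu(v)$, where $\mu(v)=\prod_{i<j}\mu_\beta(v_i-v_j)$ and
$$\mu_1(x)=x\tan\pi x,\qquad\mu_2(x)=x^2,\qquad\mu_4(x)=x^2(x^2-1).$$

\begin{definition}
A function $Z(v)$ is \emph{admissible} if it is symmetric, holomorphic for $\Real v_j>-\frac12$, and bounded when $\Real v$ stays in a compact part of this region. For such a function and $t>0$ we put
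$$J_Z(t)=\int_{\Real v_j=-1/8}t^{\sum(\delta_j-v_j)}Z(v)\,\mu(v)\prod_jw(v_j)\frac{dv_j}{2\pi i},\qquad w(x)=\frac{\Gamma(-x)^2}{\Gamma(1+\delta_1-x)^2}.$$
\end{definition}

At infinity in vertical strips $w(x)=O(|x|^{-2-2\delta_1})$, while $\mu$ grows with degree at most $2\delta_1$ in each variable. So the integrand is $O(\prod(1+|v_j|)^{-2})$. This bound, with Cauchy's estimates for the derivatives of $Z$, also justifies the shifts of contours below.

\begin{lem}\label{sph}
The function $Z_f(v)=\int\Phi(Y)\omega_v(YY^*)\,dY$ is admissible, and so is $Z_Y(v)=\omega_v(YY^*)$ for $Y\in G$. With $t=r^4$ and one and the same constant $C$,
$$\rho_\Lambda(Y)=C\,J_{Z_Y}(t),\qquad\Tr(\widetilde{R_\Lambda}R_\Lambda U_f)=C\,J_{Z_f}(t).$$
\end{lem}

\begin{proof}
The claim on $Z_Y$ is clear. We have $|Y|=\det(YY^*)^{\beta n/2}$. By (b), $\omega_v(YY^*)$ is integrable for $dY$ on the unit ball when $\Real v_j>-\beta/2$. Homogeneity and the decrease of $\Phi$ then show that $Z_f$ is admissible.

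Let $\chi$ be the characteristic function of the unit ball, so that $\rho_\Lambda(Y)=(\chi*\chi)(Y/r^2)$ for the convolution of $G$. Put $u=\delta_1/2+1/8$ and $\chi_u(g)=\chi(g)\det(gg^*)^u$. By (b), $\chi_u\in L^2(G)$. By (a) and (b), its spherical transform at the point $v+u$ converges absolutely for $\Real v_j=-1/8$, and equals $C\prod\Gamma(-v_j)/\Gamma(1+\delta_1-v_j)$.

The Plancherel formula now expresses $\chi_u*\chi_u$ as the integral of the square of this transform against $C\omega_{v+u}\,\mu$. Dividing by $\det(gg^*)^u$ gives the first identity. The second follows from Lemma \ref{red} and Fubini's theorem.
\end{proof}

We write $\partial_j=\partial/\partial v_j$ and $\partial=\partial_1+\dots+\partial_n$.

\begin{lem}\label{res}
For admissible $Z$ there is an asymptotic expansion, as $t\to\infty$,
$$J_Z(t)\sim\sum_{j\in\ZZ,\ j\leq2\sum\delta_i}t^{j/2}J_j(\log t).$$
Each $J_j$ is a polynomial of degree at most $\nu$. Its coefficients are fixed finite linear combinations of values and derivatives of $Z$ at points $p\in(\frac12\NN)^n$ with $\sum(\delta_i-p_i)=j/2$. If $\beta\neq1$, only finitely many $j$ occur. One has
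$$J_0(\tau)=C\big(\tau^\nu Z(\delta)-\tau^{\nu-1}\Theta(Z)\big)+\hbox{terms of degree}\leq\nu-2,$$
with $\Theta(Z)=\frac\nu n\,\partial Z(\delta)$, unless $\beta=1$ and $n\geq3$ is odd. In that case, for certain constants $c_p$,
\begin{equation}\label{odd}
\Theta(Z)=\tfrac12\partial Z(\delta)+\tfrac12\partial_1Z(\delta)+\sum_pc_pZ(p).
\end{equation}
\end{lem}

\begin{proof}
The poles of $w$ are double and lie in $\NN=\{0,1,\dots\}$. For $p\in(\frac12\NN)^n$, the function
$$w_p(v)=\prod_jw(v_j)\prod_{p_j\in\NN}(v_j-p_j)^2$$
is holomorphic near $p$. Since $\delta_1-\delta_j=\delta_{n+1-j}$, we have
$$\prod_jw(\delta_j+u)=\prod_j\frac{\Gamma(-\delta_j-u)^2}{\Gamma(1+\delta_j-u)^2}=\prod_j\prod_{l=0}^{2\delta_j}(u+\delta_j-l)^{-2}.$$
This is even in $u$, with a pole of order $2\nu$ at $0$. Hence
\begin{equation}\label{even}
w_\delta(\delta)\neq0,\qquad\partial w_\delta(\delta)=0.
\end{equation}

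\emph{The cases $\beta=2$ and $\beta=4$.} Here $\mu$ is a polynomial, and $w$ is rational with poles at $0,1,\dots,\delta_1$. We move the contours one after the other to $\Real v_j=M$. Up to an arbitrarily negative power of $t$, we obtain $(-1)^n$ times the sum of the residues
$$t^{\sum(\delta_j-p_j)}\Big(\prod_j(\partial_j-\tau)\Big)(Z\mu w_p)(p),\qquad\tau=\log t,\quad p\in\{0,\dots,\delta_1\}^n.$$
The operator is $(-1)^n(\tau^n-\tau^{n-1}\partial+\cdots)$. As $\partial\mu=0$ identically, a point with $\mu(p)=0$ contributes to neither of the two highest powers of $\tau$. If $\mu(p)\neq0$, the coordinates of $p$ are at mutual distances at least $\beta/2$, so $p$ is a permutation of $\delta$. These permutations contribute equally, and (\ref{even}) gives the result.

\emph{The case $\beta=1$: reduction to pairs.} Let $n'=\lfloor n/2\rfloor$ and $V(v)=\prod_{i<j}(v_i-v_j)$. Schur's Pfaffian identity \cite{Sc} states that $\prod_{i<j}\frac{x_i-x_j}{x_i+x_j}$ is a non-zero multiple of the antisymmetrization of $\prod_{l\leq n'}\frac{x_{2l-1}-x_{2l}}{x_{2l-1}+x_{2l}}$. (The case of odd $n$ follows from the even one by setting $x_{n+1}=0$.) We take $x_j=e^{2\pi iv_j}$. Since $ZV$ is antisymmetric we get, in the manner of de~Bruijn \cite{dB},
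$$J_Z(t)=C\int t^{\sum(\delta_j-v_j)}Z(v)V(v)\prod_{l\leq n'}\tan\pi(v_{2l-1}-v_{2l})\prod_jw(v_j)\frac{dv_j}{2\pi i}.$$

\emph{One pair.} In a pair of variables $(x,y)=(v_{2l-1},v_{2l})$ the integrand is
$$\varphi(x,y)\,w(x)w(y)\tan\pi(x-y),$$
with $\varphi$ holomorphic and antisymmetric. Let $j(c)$ be its integral over $\Real x=\Real y=c$. We move the two lines alternately, keeping $|\Real(x-y)|<\frac12$, so that no pole of the tangent is met. Then $j(c)$ is constant between integers. For $a\in\NN$, the symmetry of the integrand gives
$$j(a-\tfrac18)=j(a+\tfrac18)-2\int_{\Real y=a+1/8}\Res_{x=a}\,\frac{dy}{2\pi i}+\Res_{y=a}\Res_{x=a}.$$
We repeat this up to $c=M\in\frac14+\NN$, and move the single integrals to $\Real y=M$ as well. They cross poles at the integers $b>a$ and at the numbers $h\in\frac12+\NN$ with $h>a$. Two kinds of residues arise.

(I) At $(a,b)$ with $a\leq b$, put $g=(x-a)^2(y-b)^2\varphi\,w(x)w(y)$. The tangent and its second derivative vanish there. So the residue is
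$$\partial_x\partial_y\big(g\tan\pi(x-y)\big)(a,b)=\pi(\partial_y-\partial_x)g(a,b).$$

(II) At $(a,h)$ with $a<h$, put $g=(x-a)^2\varphi\,w(x)w(y)$. The polar part of the tangent is $-\pi^{-1}(x-y+h-a)^{-1}$. So the residue is
$$-\frac1\pi\Res_{y=h}\Big(\frac{\partial_xg(a,y)}{h-y}-\frac{g(a,y)}{(h-y)^2}\Big)=\frac1\pi(\partial_x+\partial_y)g(a,h).$$

\emph{All the variables.} We treat the pairs in turn. If $n$ is odd we then move $v_n$, whose residues are given by the operator $\partial_n$ at points of $\NN$. Each remaining integral has a variable on the line of real part $M$, so it is $O(t^{M_0-M})$ with $M_0$ independent of $M$.

This proves the expansion. Its terms are products of the above operators, applied to $t^{\sum(\delta_j-v_j)}ZVw_p$ at $p$. A pair of kind (I) produces no power of $\tau$, because $\partial_y-\partial_x$ annihilates $t^{-x-y}$. A pair of kind (II) produces at most one, and so does the unpaired variable. So the degree is at most $\nu$.

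\emph{The terms of order zero.} Suppose $\sum p_j=\sum\delta_j=n(n-1)/4$. The number of pairs of kind (II) is the number of non-integral $p_j$. It has the parity of $n(n-1)/2$, which is that of $n'$. So the number of pairs of kind (I) is even, and modulo degree $\nu-2$ we may assume that there are none. The operator acting on $ZVw_p$ is then a fixed non-zero multiple of
$$\tau^\nu-\tau^{\nu-1}\partial'+\cdots,\qquad\partial'=\tfrac12\partial\ \ (n\hbox{ even}),\qquad\partial'=\tfrac12(\partial+\partial_n)\ \ (n\hbox{ odd}).$$

If $V(p)\neq0$, then $p$ consists of $n-n'$ distinct elements of $\NN$ and $n'$ distinct elements of $\frac12+\NN$. The value of their sum forces $p$ to be a permutation of $\delta$. The condition $a<h$ then forces the pairs to be $(0,\frac12),(1,\frac32),\dots$ in some order, and $p_n=\delta_1$ if $n$ is odd. Permuting the pairs does not change $V$, so these points contribute equally.

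If $V(p)=0$, there is no contribution to $\tau^\nu$, and the contribution to $\tau^{\nu-1}$ is a multiple of $Z(p)\,\partial'V(p)$. It vanishes for even $n$, as $\partial V=0$, and there is no such $p$ for $n=1$. Together with (\ref{even}), this gives the stated values of $\Theta$.
\end{proof}

\begin{note}
For $M_2(\RR)$, a direct integration shows that $\rho_\Lambda(1)$ is proportional to $t^{1/2}-\log t-t^{-1/2}$. The three terms are those given by $p=(0,0)$, $(0,\frac12)$ and $(0,1)$.
\end{note}

\begin{lem}\label{exc}
Let $D=\RR$ and let $n\geq3$ be odd. The distribution $f\mapsto\Theta(Z_f)$ is not a linear combination of $f(1)$ and $H(f)(1)$.
\end{lem}

\begin{proof}
Suppose that it is. By (\ref{mom}), some function
$$u(Y)=\Theta(Z_Y)-\alpha_1\log\det(YY^*)-\alpha_0$$
satisfies $\int\Phi u\,dY=0$ for all $f$. Now $f^\circ(1+z)$ can be any smooth function supported near $z=0$, so the tempered distribution $\Ff u$ vanishes near $0$. A positive dilation changes $u$ only by a constant, so $\Ff u$ is homogeneous away from $0$. Hence $u=0$.

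Choose a symmetric polynomial equal to $1$ at $\delta$, and to $0$ at those points of (\ref{odd}) which are not permutations of $\delta$. Apply the corresponding operator of (a) to the identity $u=0$. We find constants $\alpha,\alpha'$ such that
$$\partial_1\omega_v(W)\big|_{v=\delta}=\int_K\log(kWk^*)_{11}\,dk=\alpha\log\det W+\alpha'.$$
Scalar matrices give $\alpha=1/n$. But for $W=\mathrm{diag}(1,\dots,1,\varepsilon)$ the integral stays bounded as $\varepsilon\to0$. This is a contradiction.
\end{proof}

\section{The trace of Connes for matrix algebras}

We return to an arbitrary $D$, and put $\nu=1$ if it is non-archimedean. Let $\epsilon$ be $0$ for even $n$ and $1$ for odd $n$.

\begin{lem}\label{size}
For fixed $Y\in G$ and large $\Lambda$, the volume $\rho_\Lambda(Y)$ lies between two positive multiples of $\Lambda^{2\lfloor n^2/4\rfloor/n^2}(\log\Lambda)^\epsilon$.
\end{lem}

\begin{proof}
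The norms $\|g^{-1}Y\|$ and $\|g^{-1}\|$ are comparable, so we may take $Y=1$. We need the volume of the set where the singular values $s_1\geq\dots\geq s_n$ lie in $[1/r,r]$. (In the non-archimedean case these are the modules of the elementary divisors.)

By the Cartan decomposition, the density of $d^*g$ with respect to $\prod ds_i/s_i$, or to the counting measure, is $O(\prod s_i^{\beta(n+1-2i)})$. It has exactly this order where all $s_i\geq2s_{i+1}$. Each non-zero exponent gives a factor $r^{\beta|n+1-2i|}$. For odd $n$ the middle variable gives a factor $\log r$. Finally $\sum_i|n+1-2i|=2\lfloor n^2/4\rfloor$.
\end{proof}

\begin{thm}\label{TB}
Let $A=M_n(D)$ and let $f$ be a test function. The operator $\widetilde{R_\Lambda}R_\Lambda U_f$ is trace-class. As $\Lambda\to\infty$ it has the asymptotic expansion
$$\Tr(\widetilde{R_\Lambda}R_\Lambda U_f)\sim\sum_{j\in\ZZ,\ j\leq\beta\lfloor n^2/4\rfloor}\Lambda^{2j/(\beta n^2)}\,Q_j(f;2\log\Lambda),$$
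where the $Q_j(f;\xi)$ are polynomials in $\xi$ of degree at most $\nu$.

{\rm(1)} If $D$ is non-archimedean, only the indices $j=k(n-k)$ with $0\leq k\leq n/2$ occur, and the two sides are equal for large $\Lambda$. If $D$ is $\CC$ or $\HH$, the sum is finite and the error is $O(\Lambda^{-M})$ for all $M$.

{\rm(2)} Unless $D=\RR$ and $n\geq3$ is odd,
$$Q_0(f;\xi)=c\,\xi^{\nu-1}\Big(\big(\tfrac\xi\nu+b\big)f(1)-H(f)(1)\Big)+\hbox{terms of degree}\leq\nu-2,$$
with $c\neq0$ and $b$ independent of $f$. In the archimedean case $b=0$. In the non-archimedean case, with $\vol(GL_n(\Oo))=1$,
$$\frac1c=n\log(q)\prod_{j=1}^{n-1}(1-q^j),\qquad b=n\log(q)\Big(1+2\sum_{j=1}^{n-1}\frac{q^j}{q^j-1}\Big).$$

{\rm(3)} If $D=\RR$ and $n\geq3$ is odd, the coefficient of $\xi^\nu$ in $Q_0$ is still a non-zero multiple of $f(1)$. The coefficient of $\xi^{\nu-1}$ is a non-zero multiple of the distribution $\Theta(Z_f)$ of {\rm(\ref{odd})}, and is not a combination of $f(1)$ and $H(f)(1)$.

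{\rm(4)} The quotient of the trace by $\Lambda^{2\lfloor n^2/4\rfloor/n^2}(\log\Lambda)^\epsilon$ has a finite limit, and this limit is non-zero for some $f$.
\end{thm}

\begin{proof}
By Lemma \ref{red} the operator is trace-class, with trace $\int\Phi\rho_\Lambda\,dY$.

Let $D$ be non-archimedean, and let $\Phi$ be supported in $M_n(\pp^{-m_0})$. For $2m\geq m_0$ we evaluate (\ref{lat}) by Lemma \ref{count}, with $L_0=YL_*\pp^{m_0}$ and $N=2m-m_0$. As a function of $Y$, each $s_N$ is of the form $\rho_{S,S'}$ for two balls. So the $s_N$, and with them the $a_k$ and $b_k$, are integrable on the support of $\Phi$. We have $\Lambda=q^{mn^2}$ and
$$\ell(YL_*\pp^{2m})=\frac{2\log\Lambda-\log|Y|}{n\log q}.$$
Integrating against $\Phi$ and using (\ref{mom}), we obtain the expansion, (1) and (2).

Let $D$ be archimedean. We apply Lemmas \ref{sph} and \ref{res}, in which
$$\log t=\frac{2\xi}{\beta n^2},\qquad Z_f(\delta)=f(1),\qquad\partial Z_f(\delta)=\frac2{\beta n}H(f)(1).$$
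The last two equalities come from (\ref{mom}). This gives the expansion, apart from the upper bound on $j$, together with (1) and (2). Lemma \ref{exc} gives (3).

In both cases each coefficient has the form $\int\Phi u\,dY$, where $u(Y)$ is the corresponding coefficient in the expansion of $\rho_\Lambda(Y)$ for fixed $Y\in G$. By Lemma \ref{size}, the coefficients $u$ of order higher than $\Lambda^{2\lfloor n^2/4\rfloor/n^2}(\log\Lambda)^\epsilon$ vanish, and the one of this order is positive on $G$. This proves the bound on $j$ and the existence of the limit in (4). The limit is positive if $f^\circ(1+z)$ is a non-zero function of positive type with small support, because then $\Phi\geq0$.
\end{proof}

\begin{note}
When $\Phi\geq0$, the trace in Lemma \ref{red} increases with $S$ and $S'$. So the order of growth in (4) is unchanged if the balls are replaced by the dilates of any bounded neighborhood of $0$. For $n\geq2$, no choice of norm removes the power divergence.
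\end{note}

\begin{note}
For $A=\HH$, each of Theorems \ref{TA} and \ref{TB} gives back the formula of \cite{Bu2}. For $M_2(D)$ with $D$ real or non-archimedean there is exactly one new divergent term:
$$\Tr(\widetilde{R_\Lambda}R_\Lambda U_f)=\Lambda^{1/2}Q_1(f)+c\,\big((2\log\Lambda+b)f(1)-H(f)(1)\big)+o(1).$$
\end{note}

\end{document}
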